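\documentclass[reqno]{amsart}
\usepackage[top=.75in, bottom=.75in, left=1in, right=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathscr{T}^*}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Imm}{\mathrm{Imm}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Dimer Partition Functions in $\Gr(k,n)$]{Twists of $\Gr(k,n)$ Cluster Monomials as \\ Single-Web Dimer Partition Functions}
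\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elkin, Musiker, and Wright expressed the twists of certain cubic cluster variables of $\Gr(3,n)$ as triple dimer partition functions, each governed by one non-elliptic web. We prove such a formula for every cubic cluster monomial of every Grassmannian, by showing that the $\SL_3$ web immanants are exactly the theta functions of degree three. In every degree $r$, we show that each cluster monomial is governed by one web of a suitable basis of $\SL_r$ webs, and that one basis serves all cluster monomials if and only if $r\le3$ or $\min(k,n-k)\le2$. We also characterize the $\SL_r$ webs that are dual to theta functions, and construct cluster variables of $\Gr(6,12)$ and $\Gr(3,18)$ that have no dual web.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The coordinate ring of the Grassmannian $\Gr(k,n)$ is a cluster algebra \cite{Sco}, and the \textit{plabic graphs} of Postnikov \cite{Pos} describe some of its seeds. In such a seed, the \textit{twist} of a Pl\"ucker coordinate is a generating function for dimer configurations \cite{MaSc,MuSp}. It is natural to ask for similar formulas for cluster variables of higher degree in the Pl\"ucker coordinates.

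Elkin, Musiker, and Wright \cite[Section 5]{EMW} found them for three families $A,B,C$ of cubic cluster variables of $\Gr(3,n)$. Each triple dimer configuration $D$ determines an $\SL_3$ \textit{web}, which reduces to a sum $\sum_W C^D_W\,W$ of Kuperberg's non-elliptic webs. For each variable $x$ in these families they found one web $W$ such that
\begin{equation}\label{eq:goal}
\T(x)=\sum_D C^D_W\,\wt_f(D).
\end{equation}
In the language of Lam \cite{Lam15} and Fraser--Lam--Le \cite{FLL}, this says that $x$ is a \textit{web immanant}. Banaian, Catania, Gaetz, Moore, Musiker, and Wright \cite{BCGMMW} then expanded the twist of an arbitrary function over higher dimer configurations. To get single-web formulas from their expansion one must identify the web immanants. They did so by explicit computation in degree three for $k=4$ and in degree four for $k=3$. Fraser \cite{Fra} had treated degree two and the case $k=2$.

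Our main theorem, Theorem \ref{thm:cubic}, proves \eqref{eq:goal} for every cubic cluster monomial of $\Gr(k,n)$, for all $k$ and $n$. No list of cluster variables is needed. We show that the $\SL_3$ web immanants are exactly the degree three \textit{theta functions} of Gross, Hacking, Keel, and Kontsevich \cite{GHKK}.

One would like to have \eqref{eq:goal} in every degree $r$, with Kuperberg's basis replaced by a basis of $\SL_r$ webs. We determine how far this goes. If the basis may depend on the cluster monomial, then \eqref{eq:goal} holds in all degrees, with nonnegative integer coefficients (Theorem \ref{thm:each}). One basis serves all cluster monomials of degree $r$ if and only if $r\le3$ or $\min(k,n-k)\le 2$ (Theorem \ref{thm:threshold}). The reason is Theorem \ref{thm:dual}: for every $r$, a web is dual to a theta function if and only if its faces satisfy a simple inequality, which for $r=3$ is Kuperberg's. The obstruction also affects individual cluster variables, starting in degree four (Theorem \ref{thm:examples}).

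Our method rests on one observation. A non-elliptic web is itself a reduced plabic graph, and non-ellipticity says that its face weight has no denominator at its own inner faces. We combine this with the \textit{proper Laurent monomial property}, known for cluster monomials from \cite{CKLP}. The angle count in Lemma \ref{lem:reduced} adapts a standard device from the theory of isoradial and consistent dimer models \cite{KS,Boc}.

Section \ref{sec:prelim} collects the results that we quote. In Section \ref{sec:leading} we study the leading dimer configuration of a theta function. Section \ref{sec:triple} proves the main theorem, and Section \ref{sec:higher} treats higher degrees. In Section \ref{sec:construction} we construct the two cluster variables without dual webs. An appendix, Section \ref{sec:appendix}, proves three lemmas about planar graphs.

\section{Preliminaries}\label{sec:prelim}

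Throughout, $2\le k\le n-2$, and $R$ is the homogeneous coordinate ring of $\Gr(k,n)$ with Scott's cluster structure. Cluster monomials may contain nonnegative powers of frozen variables. For $\lambda\in\{0,\dots,r\}^n$ with sum $kr$, let $R_\lambda$ be the span of the products of $r$ Pl\"ucker coordinates in which each index $i$ occurs $\lambda_i$ times. We call $r$ the \textbf{degree}.

\subsection{Plabic Graphs and Dimer Configurations}

A \textbf{plabic graph} is a bipartite graph embedded in a disk, with black univalent boundary vertices $1,\dots,n$, and with $k$ more white than black internal vertices. It need not be reduced. A face is \textbf{outer} if it touches the boundary circle, and \textbf{inner} otherwise.

An \textbf{$r$-fold dimer} $D$ assigns multiplicities $D(e)\in\Z_{\ge0}$ to the edges, with sum $r$ at each internal vertex. Its \textbf{boundary condition} $\lambda$ lists the multiplicities at the boundary vertices. For $r=1$ we speak of a \textbf{single dimer} and view $\lambda$ as a $k$-subset of $[n]$. The only internal leaves that we allow are \textbf{lollipops}. A white lollipop forces $\lambda_i=r$, and a black one forces $\lambda_i=0$.

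Give the edges of a plabic graph $H$ indeterminate weights, and let $\wt_e(D)$ be the product of the weights of the edges of $D$, with multiplicity. Sending $\Delta_J$ to the sum of $\wt_e(D)$ over single dimers with boundary condition $J$ defines a ring homomorphism $g\mapsto g|_H$ on $R$ \cite{Pos,Lam15}. Its kernel is the ideal of a \textbf{positroid variety}, and every positroid variety arises from a reduced graph. A reduced graph is \textbf{top cell} if the kernel is zero. We use two standard facts.

\begin{enumerate}
\item[(G1)] Suppose that every component of $H$ meets the boundary. Then $H$ is reduced if and only if, lollipops aside, no trip is closed, no trip uses an edge twice, and no two trips use two common edges in the same order. Equivalently, the number of faces is one more than the dimension of the positroid variety \cite[Sections 12 and 13]{Pos}.
\item[(G2)] A \textbf{bridge} is a new edge joining the edges at two adjacent boundary vertices, with bivalent vertices inserted as needed. It has two possible orientations, according to which end is white. For either orientation, every reduced graph can be made into a reduced top cell graph by adding bridges of that orientation. Indeed, one may add a bridge at any descent of the bounded affine permutation \cite[Section 7]{Lam16}, and reflection exchanges the two orientations.
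\end{enumerate}

A \textbf{padding} $\lambda^+$ of $\lambda$ is obtained by inserting entries $0$ and $r$. If $P$ is the set of positions of the new entries $r$, then $\Delta_J\mapsto\Delta_{P\cup J}$ identifies $R_\lambda$ with the weight space $R^+_{\lambda^+}$ of a larger Grassmannian. On plabic graphs, this amounts to inserting lollipops.

Padding preserves cluster variables and cluster monomials. To see this, insert the lollipops in a top cell graph, and apply (G2) with the orientation that leaves the targets of the existing trips unchanged. The old face labels, enlarged by $P$, then form part of a seed, with the same exchange relations at the old inner faces.

\subsection{Webs and Immanants}

An \textbf{$\SL_r$ web} $W$ is an $r$-fold dimer on some plabic graph. We erase the edges of multiplicity $0$ or $r$, draw boundary vertices with $\lambda_i\in\{0,r\}$ as lollipops, and call the resulting plabic graph $H(W)$.

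A \textbf{coloring} of $W$ is an ordered decomposition $W=D_1+\dots+D_r$ into single dimers. By K\"onig's edge coloring theorem, colorings exist, and every single dimer on $H(W)$ occurs in one. By \cite{FLL} (see also \cite[Section 2]{BCGMMW}), a web with boundary condition $\lambda$ defines a linear functional on $R_\lambda$ by
\[
\pr{W}{\Delta_{J_1}\cdots\Delta_{J_r}}=\#\{\text{colorings of $W$ in which $D_i$ has boundary condition $J_i$ for all $i$}\}.
\]
This identifies $R_\lambda^*$ with the space of $\SL_r$ tensor invariants of type $\lambda$. For $g\in R_\lambda$ we have $g|_H=\sum_D\pr{D}{g}\wt_e(D)$.

A \textbf{web basis} is a set of webs that forms a basis of $R_\lambda^*$. The elements $\Imm_W$ of the dual basis are its \textbf{immanants}, and $C^D_W=\pr{D}{\Imm_W}$ is the coefficient of $W$ in $D$.

\subsection{The Twist Map and Face Weights}

Let $v_1,\dots,v_n$ be the columns of a $k\times n$ matrix. As in \cite{EMW}, the \textbf{twist} $\T$ replaces $v_i$ by the covector $\pm v_{i+1}\times\dots\times v_{i+k-1}$.

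Let $G$ be a reduced top cell graph. Its faces $F$ give a seed $(\Delta_F)$, in which the inner faces are mutable. The \textbf{face weight} $\wt_f(D)$ of an $r$-fold dimer is the Laurent monomial in this seed whose exponent at $F$ is $r$ times the number of white vertices of $F$, minus $r$, minus the total multiplicity of the non-boundary edges of $F$. By \cite[Section 3]{EMW} and \cite[Section 3]{BCGMMW},
\begin{equation}\label{eq:twist}
\T(g)=\sum_D\pr{D}{g}\,\wt_f(D)\qquad(g\in R_\lambda),
\end{equation}
where $D$ runs over the $r$-fold dimers on $G$ with boundary condition $\lambda$. Thus \eqref{eq:goal} holds whenever $x=\Imm_W$.

In any plabic graph, let $F$ be an inner face bounded by a cycle $\partial F$ of length $2m$. Put
\begin{equation}\label{eq:kappa}
\kappa_F(D)=r(m-1)-\sum_{e\in\partial F}D(e)=\tfrac12L_F-r,
\end{equation}
where $L_F$ is the sum, over the vertices of $\partial F$, of the multiplicities of the incident edges outside $\partial F$. On $G$, the number $\kappa_F(D)$ is the exponent of $\Delta_F$ in $\wt_f(D)$.

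Let $p_F$ be the function on edges that is alternately $+1$ and $-1$ around $\partial F$, and zero elsewhere. Its sign on an edge depends on whether the edge runs from white to black or from black to white as we go clockwise around $F$. We fix the convention so that on $G$,
\[
\wt_f(D+p_F)=\wt_f(D)\,\hat y_F,
\]
where $\hat y_F$ is the ratio of the two exchange monomials at $F$. The $\hat y_F$ are multiplicatively independent. Two dimers with the same boundary condition differ by an integer combination of the $p_F$, so the terms of \eqref{eq:twist} involve distinct monomials.

\subsection{Theta Functions}

Fix a seed with variables $z$. For each exponent vector $m$ there is a \textbf{theta function}
\[
\vartheta_m=z^m\sum_{d\ge0}c_d\,\hat y^d,\qquad c_0=1,\quad c_d\in\Z_{\ge0},
\]
where $c_d$ counts broken lines \cite{GHKK}. We quote the following properties.

\begin{enumerate}
\item[(T1)] For the Grassmannian, the theta functions are Laurent polynomials, and the set of them does not depend on the seed. It contains the cluster monomials and is stable under multiplication by Laurent monomials in the frozen variables. In finite type it contains nothing else. The theta functions lying in $R_\lambda$ form a basis $\Theta_\lambda$ of $R_\lambda$. See \cite{GHKK} and \cite[Theorems 1.2 and 1.3]{SW}.
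\item[(T2)] Let $I$ be a set of mutable vertices. The $c_d$ with $d$ supported on $I$ are the coefficients of the theta function of the full subquiver on $I$ with exponent $m|_I$; see \cite{Mul} and \cite[Section 5]{Qin}. In particular, if $m|_I\ge0$, then they vanish for $d\ne0$.
\item[(T3)] On $R_\lambda$, the map $\T$ is a fixed frozen monomial times the twist of \cite{MuSp}. The latter is a quasi-cluster automorphism of $R$ localized at the frozen variables \cite{Pre,CLSW}, so it permutes the theta functions. Hence $\T$ is injective on $R_\lambda$, and $g\in\Theta_\lambda$ if and only if $\T(g)$ is a theta function. Also, $\T$ preserves cluster variables and cluster monomials up to frozen factors.
\end{enumerate}

The following lemma is the proper Laurent monomial property for theta functions.

\begin{lemma}\label{lem:proper}
If $d\ne0$ and $c_d\ne0$, then $z^m\hat y^d$ has a negative exponent at some vertex in the support of $d$.
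\end{lemma}

\begin{proof}
Take a broken line with final monomial $z^{m'}=z^m\hat y^d$ that ends at a point $Q$ in the interior of the positive chamber. Its last segment has velocity $-m'$, so its last bend is at $Q+sm'$ for some $s>0$. This point lies on a wall contained in $\nu^\perp$, where $\nu\ge0$ is nonzero and its support lies in that of $d$. Since $\nu\cdot Q>0$, we get $\nu\cdot m'<0$.
\end{proof}

\begin{definition}
A web $W$ is \textbf{dual} to $\theta\in\Theta_\lambda$ if $\pr{W}{\theta}=1$ and $\pr{W}{\theta'}=0$ for every other $\theta'\in\Theta_\lambda$.
\end{definition}

For a cluster monomial $x$, this notion can be stated without theta functions. By Lemma \ref{lem:proper}, $W$ is dual to $x$ exactly when $\pr{W}{g}$ is the coefficient of $x$ in the Laurent expansion of $g$ in a cluster containing the factors of $x$.

\section{Leading Dimer Configurations}\label{sec:leading}

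Let $G$ be a reduced top cell graph and let $\theta\in\Theta_\lambda$. By (T3), $\T(\theta)$ is a theta function $\vartheta_m$ in the seed of $G$. Comparing with \eqref{eq:twist}, we find a unique dimer $D_\theta$ with $\wt_f(D_\theta)=z^m$, which we call the \textbf{leading dimer} of $\theta$. It determines $\theta$. Moreover,
\begin{equation}\label{eq:lead}
\Big\langle D_\theta+\sum_F d_Fp_F,\ \theta\Big\rangle=c_d\qquad(d\ge0),
\end{equation}
and every other dimer on $G$ pairs to zero with $\theta$.

\begin{definition}
A \textbf{completion} of a reduced graph $H$ is a reduced top cell graph obtained from $H$ by adding bridges $b$, each oriented so that $p_F(b)=+1$ if $F$ is an inner face on the side of $b$ away from the boundary.
\end{definition}

Completions exist by (G2). The inner faces of $H$ remain faces of the completion, and we identify the dimers on $H$ with the dimers on the completion that vanish on the new bridges.

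\begin{lemma}\label{lem:bridge}
Let $G$ be a completion of $H$, and let $I$ be the set of inner faces of $H$. If $\theta|_H\ne0$, then $D_\theta$ is a dimer on $H$, and the terms of $\theta|_H$ are those terms of \eqref{eq:lead} for which $d$ is supported on $I$.
\end{lemma}

\begin{proof}
Suppose that $D=D_\theta+\sum d_Fp_F$, with $d\ge0$, vanishes on the new bridges. Set $d_F=0$ for outer faces. Let $F\notin I$ be an inner face of $G$, and let $b$ be the bridge whose addition made it inner. The face $F'$ of $G$ on the other side of $b$ is outer or became inner later. We have
\[
0=D(b)=D_\theta(b)+d_F-d_{F'},
\]
so $d_F\le d_{F'}$. Descending induction on the time at which $F$ became inner gives $d_F=0$. Hence $d$ is supported on $I$. No new bridge borders a face in $I$, so $D_\theta$ vanishes on the new bridges. For the same reason, so does $D_\theta+\sum d'_Fp_F$ for every $d'$ supported on $I$.
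\end{proof}

\begin{corollary}\label{cor:restrict}
\begin{enumerate}[(a)]
\item For a reduced graph $H$, the nonzero restrictions $\theta|_H$ of the elements of $\Theta_\lambda$ are linearly independent.
\item Padding identifies $\Theta_\lambda$ with $\Theta_{\lambda^+}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), these restrictions have distinct leading terms. For (b), let $H$ be a reduced top cell graph $G_0$ for $\Gr(k,n)$ with the appropriate lollipops inserted. Take $\theta^+\in\Theta_{\lambda^+}$, and let $g\in R_\lambda$ correspond to it, so that $\theta^+|_H=g|_{G_0}\neq0$. By Lemma \ref{lem:bridge}, (T2), and \eqref{eq:twist}, the expansion of $\T(g)$ in the seed of $G_0$ is the theta function with leading term $\wt_f(D_{\theta^+})$. Thus $g\in\Theta_\lambda$ by (T3). Both sets are bases, so they coincide.
\end{proof}

The next two statements treat the two possible signs of $\kappa_F$.

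\begin{proposition}\label{prop:nonneg}
Let $D$ be an $r$-fold dimer on a reduced graph $H$, with $\kappa_F(D)\ge0$ for every inner face $F$ of $H$. Then $D$ is dual to a theta function $\theta$, and $\theta|_H=\wt_e(D)$.
\end{proposition}

\begin{proof}
Since $D$ has a coloring, $\pr{D}{\theta}\ne0$ for some $\theta\in\Theta_\lambda$. Work in a completion of $H$. By Lemma \ref{lem:bridge}, $D=D_\theta+\sum d_Fp_F$ with $d$ supported on $I$. The exponents of $\wt_f(D)$ on $I$ are nonnegative, so Lemma \ref{lem:proper} forces $d=0$. Therefore $D=D_\theta$. This determines $\theta$ and gives $\pr{D}{\theta}=1$. By Lemma \ref{lem:bridge} and (T2), $\theta|_H$ has no other terms.
\end{proof}

\begin{lemma}\label{lem:divisible}
Let $D$ be a dimer on a reduced top cell graph, with $\kappa_F(D)<0$. For every $\theta\in\Theta_\lambda$, the Laurent polynomial $\sum_j\pr{D+jp_F}{\theta}\,t^j$ is $1+t$ times a Laurent polynomial with nonnegative integer coefficients.
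\end{lemma}

Here a function with a negative multiplicity pairs to zero with everything.

\begin{proof}
In the seed obtained by mutating at $F$, the theta function $\T(\theta)$ has nonnegative integer coefficients. The new variable is $\Delta_F^{-1}(1+\hat y_F)$ times a monomial in the other variables. So for $a>0$, the part of $\T(\theta)$ of degree $-a$ in $\Delta_F$ is $(1+\hat y_F)^a$ times a Laurent polynomial with nonnegative integer coefficients. Take $a=-\kappa_F(D)$ and keep the monomials $\wt_f(D)\hat y_F^{\,j}$.
\end{proof}

\section{Triple Dimer Configurations for Cubic Cluster Monomials}\label{sec:triple}

\subsection{Non-Elliptic Webs}

A component of a web is \textbf{closed} if it does not meet the boundary. If $W$ has no closed component, then each inner face is bounded by a simple cycle. Otherwise some part of $W$ containing no boundary vertex would be attached to the rest at a single vertex $v$. The edges from $v$ into that part would have total multiplicity strictly between $0$ and $r$. But counting at the black and at the white vertices of the part shows that this total is divisible by $r$.

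\begin{definition}
An $\SL_r$ web $W$ is \textbf{non-elliptic} if it has no closed component and $\kappa_F(W)\ge0$ for every inner face $F$ of $H(W)$.
\end{definition}

\begin{example}\label{ex:nonelliptic}
Bivalent vertices contribute nothing to $L_F$. For $r=2$, the non-elliptic webs are therefore the non-crossing matchings. For $r=3$, the number $L_F$ counts the trivalent vertices of $F$, so the condition is that every inner face has at least six sides. This is Kuperberg's definition \cite{Kup}. For $r=4$, a square of single edges is allowed. A hexagon whose edges are alternately single and double, the \textit{benzene} face of \cite{GPPSS}, has $\kappa_F=-1$ and is not allowed.
\end{example}

The following lemma is proved in Section \ref{sec:appendix}.

\begin{lemma}\label{lem:reduced}
If $W$ is non-elliptic, then $H(W)$ is a reduced plabic graph.
\end{lemma}

\subsection{Webs for Cubic Cluster Monomials}

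For $r\le3$, the non-elliptic webs with boundary condition $\lambda$, taken up to bivalent vertices, form a web basis \cite{Kup}. For $r=3$, the coefficients $C^D_W$ are computed by removing loops, bigons, and squares, as in \cite[Section 5]{EMW}.

\begin{theorem}\label{thm:cubic}
Let $r\le3$, and let $k$, $n$, and $\lambda$ be arbitrary. The immanants of the non-elliptic web basis are exactly the elements of $\Theta_\lambda$. In particular, for every cluster monomial $x$ of degree three in $\Gr(k,n)$, there is a unique non-elliptic $\SL_3$ web $W$ such that, on every reduced top cell plabic graph,
\[
\T(x)=\sum_D C^D_W\,\wt_f(D),
\]
where $D$ runs over the triple dimer configurations.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:reduced} and Proposition \ref{prop:nonneg}, each non-elliptic web is dual to an element of $\Theta_\lambda$. So the non-elliptic webs lie in the basis of $R_\lambda^*$ dual to $\Theta_\lambda$. They span $R_\lambda^*$, so they are that whole basis. A cluster monomial lies in $\Theta_\lambda$ by (T1), and so equals $\Imm_W$ for exactly one $W$. Now apply \eqref{eq:twist}. Uniqueness follows from the injectivity of $\T$.
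\end{proof}

\begin{example}
For the cluster variables $A$, $B$, and $C$ of \cite{EMW}, the web $W$ is the batwing, the octopus, and the hexa-crab, respectively. The element $Z$ of that paper is the immanant of the tri-crab. Hence $Z$ is a theta function, although it comes from a non-real tableau.
\end{example}

\subsection{Young Tableaux}

The web in Theorem \ref{thm:cubic} can be read off from $x$. Record the boundary colors of a coloring as a word, listing the colors at each boundary vertex in increasing order. By \cite{KK}, the lexicographically first word of a non-elliptic web $W$ comes from exactly one coloring. Its color classes $J_1,J_2,J_3$ are the rows of the tableau $T(W)$ of $W$; see \cite[Section 2]{BCGMMW}.

The products $P_W=\Delta_{J_1}\Delta_{J_2}\Delta_{J_3}$ are the standard monomials of the transposed tableaux. Order the webs by their first words. Then $\pr{W}{P_W}=1$, and $\pr{W'}{P_W}=0$ for $W'>W$. Inverting this unitriangular matrix gives
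\[
\Imm_W\in P_W+\operatorname{span}\{P_{W'}:W'<W\}.
\]
So one finds $W$ by transposing the tableau of the last standard monomial of $x$ and applying the Khovanov--Kuperberg bijection. This is the rule observed in small cases in \cite[Observation 8.3]{FLL}.

\section{Dimer Configurations in Higher Degree}\label{sec:higher}

\subsection{One Cluster Monomial at a Time}

\begin{theorem}\label{thm:each}
Let $x\in R_\lambda$ be a cluster monomial of any degree $r$. There is a basis of $\SL_r$ webs, containing a web $W$, such that $x=\Imm_W$. Consequently \eqref{eq:goal} holds on every reduced top cell graph, and the coefficients $C^D_W$ are nonnegative integers.
\end{theorem}

\begin{proof}
Fix a reduced top cell graph $G$, and let $S$ be the set of dimers $D$ on $G$ with boundary condition $\lambda$ and $\pr{D}{x}=0$. Suppose that $g\in R_\lambda$ pairs to zero with all of $S$. By \eqref{eq:twist}, every monomial of $\T(g)$ occurs in $\T(x)$, where it has a positive coefficient. Hence $\T(g)/\T(x)$ is bounded on the set where the variables of the seed of $G$ are positive.

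This set is the same for all seeds. By (T3), there is a seed in which $\T(x)$ is a Laurent monomial. In that seed, $\T(g)/\T(x)$ is a Laurent polynomial bounded on the positive orthant, so it is constant. Therefore $g$ is a multiple of $x$.

It follows that $S$ spans the annihilator of $x$ in $R_\lambda^*$. Choose a basis of the annihilator from $S$, and adjoin $W=D_x$, which satisfies $\pr{W}{x}=1$. Then $x=\Imm_W$. Finally, $C^D_W=\pr{D}{x}\in\Z_{\ge0}$ by \eqref{eq:lead}.
\end{proof}

\subsection{Webs Dual to Theta Functions}

To decide when the basis can be chosen independently of $x$, we must control webs whose graphs are not reduced. The next lemma, proved in Section \ref{sec:appendix}, moves any web onto a reduced graph for a larger Grassmannian.

\begin{lemma}\label{lem:embed}
Let $W$ be a web with no closed component, and let $F$ be an inner face of $H(W)$. There are a padding $\lambda^+$ of its boundary condition, a dimer $D$ with boundary condition $\lambda^+$ on a reduced top cell graph, and an inner face $F'$ of that graph, such that $\kappa_{F'}(D)=\kappa_F(W)$ and
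\[
\pr{D+jp_{F'}}{\,\cdot\,}=\pr{W+jp_F}{\,\cdot\,}\qquad\text{for all }j\in\Z
\]
under the identification of $R^+_{\lambda^+}$ with $R_\lambda$.
\end{lemma}

\begin{theorem}\label{thm:dual}
For every $r$, an $\SL_r$ web is dual to a theta function if and only if it is non-elliptic.
\end{theorem}

\begin{proof}
A non-elliptic web is dual to a theta function by Lemma \ref{lem:reduced} and Proposition \ref{prop:nonneg}. For the converse, first note that every web takes integer values on $\Theta_\lambda$. For a web without closed components, this follows from \eqref{eq:lead}, together with Lemma \ref{lem:embed} and Corollary \ref{cor:restrict}(b) if it has an inner face, and Lemma \ref{lem:reduced} if it does not. A closed component multiplies the functional by its number of colorings. That number is at least two, since we may permute the colors. So a web with a closed component is not dual to any theta function.

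Now let $W$ have no closed component, and suppose that $\kappa_F(W)<0$. By Lemmas \ref{lem:embed} and \ref{lem:divisible} and Corollary \ref{cor:restrict}(b), there are functionals $u_j$ on $R_\lambda$, with nonnegative integer values on $\Theta_\lambda$, such that
\begin{equation}\label{eq:u}
\sum_j\pr{W+jp_F}{g}\,t^j=(1+t)\sum_ju_j(g)\,t^j.
\end{equation}
In particular, $W=u_0+u_{-1}$. We show that neither summand is zero. It will follow that $\sum_\theta\pr{W}{\theta}\ge2$, so that $W$ is not dual to any theta function.

Let $g$ be a product of Pl\"ucker coordinates. Group the colorings counted on the left of \eqref{eq:u} according to their restriction to the edges outside $\partial F$. Call a color \textit{free} if it appears on no such edge incident to a vertex of $\partial F$. A color that is not free covers at least two vertices of $\partial F$ from outside, and its extension to $\partial F$ is unique. By \eqref{eq:kappa}, the number $b$ of free colors is at least $-\kappa_F(W)\ge1$.

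Each free color can use either of the two alternating halves of $\partial F$. So a group contributes $t^l(1+t)^b$ to the left of \eqref{eq:u}, for some $l$, and it contributes $t^l(1+t)^{b-1}$ to $\sum u_j(g)t^j$. If the group contains a coloring of $W$ itself, then $-l$ is the number of free colors that use the half where $p_F=+1$ in that coloring. Hence $u_{-1}(g)>0$ if some free color uses that half, and $u_0(g)>0$ if some free color uses the other half.

Take any coloring of $W$ and a free color. Its single dimer contains one half of $\partial F$, and exchanging the halves gives another single dimer on $H(W)$. Each of these two dimers occurs in a coloring of $W$. Therefore $u_{-1}\ne0$ and $u_0\ne0$.
\end{proof}

\begin{corollary}\label{cor:criterion}
A theta function $\theta$ has a dual web if and only if $\theta|_H$ is a nonzero monomial in the edge weights for some reduced graph $H$. If $W$ is dual to $\theta$, then one may take $H=H(W)$.
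\end{corollary}

\begin{proof}
A dual web is non-elliptic, so Lemma \ref{lem:reduced} and Proposition \ref{prop:nonneg} apply to it. Conversely, suppose that $\theta|_H$ is a nonzero multiple of $\wt_e(D)$. Lemma \ref{lem:divisible}, applied in a completion, shows that $\kappa_F(D)\ge0$ for every inner face $F$ of $H$. By Proposition \ref{prop:nonneg}, $D$ is dual to $\theta$.
\end{proof}

\subsection{One Basis for All Cluster Monomials}

Let $J$ and $J'$ be $k$-subsets of $[n]$. We say that $J'$ \textbf{links} $s\in J\setminus J'$ to $s'\in J'\setminus J$ if every non-crossing matching of $J\setminus J'$ with $J'\setminus J$ pairs $s$ with $s'$. The next lemma is also proved in Section \ref{sec:appendix}.

\begin{lemma}\label{lem:paths}
Let $s_1,\dots,s_6$ be distinct and in cyclic order. Suppose that $J,J_1,J_2,J_3$ are boundary conditions of single dimers on a plabic graph $H$, and that $J_1$, $J_2$, and $J_3$ link $s_1$ to $s_4$, $s_3$ to $s_6$, and $s_5$ to $s_2$, respectively. Then $\Delta_J|_H$ is not a monomial.
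\end{lemma}

\begin{theorem}\label{thm:threshold}
The following are equivalent.
\begin{enumerate}[(a)]
\item For each weight $\lambda$ of degree $r$, there is a basis of $\SL_r$ webs whose immanants include every cluster monomial of $\Gr(k,n)$ of weight $\lambda$.
\item $r\le3$ or $\min(k,n-k)=2$.
\end{enumerate}
\end{theorem}

\begin{proof}
The case $r\le3$ is Theorem \ref{thm:cubic}. If $\min(k,n-k)=2$, then the cluster algebra has type $A$ and every seed comes from a plabic graph. So each $\T(\theta)$ is a Laurent monomial in the seed of some $G$, which means that $\theta|_G$ is a monomial. By Corollary \ref{cor:criterion}, every theta function has a dual web, and these webs form the desired basis. (Compare \cite{Fra}.)

Now let $r\ge4$, and consider the cluster monomial
\[
x=\Delta_{135}^{\,r-3}\,\Delta_{123}\,\Delta_{345}\,\Delta_{156}
\]
of $\Gr(3,6)$. If $x|_H$ is a nonzero monomial, then so is each of its factors. With $J=135$, the sets $345$, $156$, and $123$ link $1$ to $4$, $3$ to $6$, and $5$ to $2$. This contradicts Lemma \ref{lem:paths}. So $x$ has no dual web, by Corollary \ref{cor:criterion}.

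Since $\Gr(3,6)$ has finite type, the cluster monomials of the weight of $x$ make up all of $\Theta_\lambda$. A basis as in (a) would therefore contain a web dual to $x$. For $3\le k\le n-3$, pad this weight with $k-3$ entries $r$ and $n-k-3$ entries $0$. Padding preserves cluster monomials and pairings with webs, so (a) fails for the padded weight as well.
\end{proof}

\section{Construction of Two Cluster Variables}\label{sec:construction}

The example just given is a product. We now show that the same obstruction occurs for cluster variables.

\begin{theorem}\label{thm:examples}
There is a cluster variable of degree four in $\Gr(6,12)$, and one of degree six in $\Gr(3,18)$, that has no dual web.
\end{theorem}

By Theorem \ref{thm:cubic}, four is the smallest possible degree. Both constructions use the following lemma.

\begin{lemma}\label{lem:support}
Suppose that $W$ is dual to $\theta$, and that $\theta$ does not vanish identically on a positroid variety $\Pi$. If $\Delta_J$ vanishes on $\Pi$, then $\Delta_J|_{H(W)}=0$.
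\end{lemma}

\begin{proof}
By Corollary \ref{cor:restrict}(a), any $g\in R_\lambda$ that vanishes on $\Pi$ is a combination of theta functions that vanish on $\Pi$. So $\pr{W}{g}=0$. If $H(W)$ had a single dimer with boundary condition $J$, that dimer would occur in a coloring. Then $\pr{W}{\Delta_Jg'}>0$ for some product $g'$ of Pl\"ucker coordinates, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples} for $\Gr(3,18)$]
Let $x=\det(v_1\ \ U\ \ U')$, where
\begin{align*}
U&=\Big(\big((v_2\times v_3)\times(v_4\times v_5)\big)\times v_6\Big)\times(v_7\times v_8),\\
U'&=\Big(\big((v_9\times v_{10})\times(v_{11}\times v_{12})\big)\times v_{13}\Big)\times\Big(v_{14}\times\big((v_{15}\times v_{16})\times(v_{17}\times v_{18})\big)\Big).
\end{align*}
The tensor diagram of $x$ is a planar tree, so up to sign $x$ is a cluster variable \cite[Corollary 8.10]{FP}. It has degree six.

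Suppose that the columns are proportional within each of the cyclic intervals
\[
\{18,1,2\},\quad\{3,4\},\quad\{6,7\},\quad\{8,9\},\quad\{10,11\},\quad\{12,13,14,15\},\quad\{16,17\}.
\]
Five applications of the identity $(a\times b)\times(b\times c)=\det(a\ b\ c)\,b$, together with multilinearity, give
\begin{equation}\label{eq:k3}
x=\Delta_{1,6,13}\,\Delta_{2,3,5}\,\Delta_{4,7,8}\,\Delta_{9,10,12}\,\Delta_{11,14,16}\,\Delta_{15,17,18}.
\end{equation}
This is nonzero for generic such columns. So for each pair $i,i+1$ inside one of the intervals, $x$ does not vanish on the positroid variety where $v_i$ and $v_{i+1}$ are dependent.

Let $W$ be a dual web, and put $H=H(W)$. By Lemma \ref{lem:support}, all of these pairs are dependent on $H$, so \eqref{eq:k3} holds on $H$. By Corollary \ref{cor:criterion}, each factor is a nonzero monomial there. Put $J=\{1,6,13\}$. The sets $\{9,10,12\}$, $\{15,17,18\}$, and $\{2,3,5\}$ link $1$ to $10$, $6$ to $17$, and $13$ to $3$. This contradicts Lemma \ref{lem:paths} with $(s_1,\dots,s_6)=(1,3,6,10,13,17)$.
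\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples} for $\Gr(6,12)$]
Take indices modulo $12$. Let $w_i$ be the $i$th column of the twist, a covector that annihilates $v_{i+1},\dots,v_{i+5}$. For $i\in\{4,8,12\}$, put
\[
q_i=w_{i+6}(v_{i+1})\,v_i-w_{i+6}(v_i)\,v_{i+1},
\]
and let $x=\det(v_3\ \ q_4\ \ v_7\ \ q_8\ \ v_{11}\ \ q_{12})$. This has degree four and is linear in $v_2$. Up to sign, each $w_{i+6}(v_i)$ is a frozen variable. Where these three frozen variables vanish,
\begin{equation}\label{eq:k6}
x=\pm\Delta_{3,4,7,8,11,12}\,\Delta_{3,4,5,6,7,9}\,\Delta_{1,7,8,9,10,11}\,\Delta_{1,2,3,5,11,12}.
\end{equation}
Setting $v_2=v_4$, $v_6=v_8$, and $v_{10}=v_{12}$ kills all twelve frozen variables, but leaves \eqref{eq:k6} generically nonzero. So no frozen variable divides $x$.

We next show that $x$ is a scalar multiple of a cluster variable. Pad Scott's cluster variable $Y$ of $\Gr(3,6)$, placed on the columns $1,4,5,8,9,12$, with $P=\{2,6,10\}$. This gives a cluster variable $y$ of $\Gr(6,12)$. Let $K=\ker w_2\cap\ker w_6\cap\ker w_{10}$. Then $\T(y)$ vanishes if $\dim K>3$, and also if the three forms $w_4\wedge w_5$, $w_8\wedge w_9$, and $w_{12}\wedge w_1$ are linearly dependent on $K$. By (T3), $\T(y)$ is a frozen factor times a cluster variable $z$.

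Consider a point at which $x=0$ and no frozen variable vanishes. There $v_{i-1}$ and $q_i$ are independent. So there is a relation $a_4+a_8+a_{12}=0$, with the $a_i\in\operatorname{span}(v_{i-1},q_i)$ not all zero. The vector $a_i$ lies in the span of $v_{i-1},v_i,v_{i+1}$, so it is annihilated by $w_{i-4}$, $w_{i-3}$, and $w_{i-2}$. By the choice of $q_i$, it is also annihilated by $w_{i+6}$.

Thus each of $w_2,w_6,w_{10}$ annihilates two of the $a_i$, and hence all three. So $a_i\in K\cap\ker w_{i-4}\cap\ker w_{i-3}$. If $\dim K=3$, the relation among the $a_i$ makes the three forms dependent on $K$. In either case $z=0$ at this point.

The ring $R$ is factorial, and cluster variables are irreducible \cite{GLS}. Since $x$ has no frozen factor, it is a scalar multiple of a power of $z$. The power is the first, because $x$ is linear in $v_2$.

Finally, let $W$ be a web dual to $z$, and put $H=H(W)$. By Lemma \ref{lem:support}, every frozen variable vanishes on $H$, so \eqref{eq:k6} holds on $H$. By Corollary \ref{cor:criterion}, each factor is a nonzero monomial there. With $J=\{3,4,7,8,11,12\}$, the other three index sets link $12$ to $5$, $4$ to $9$, and $8$ to $1$. This contradicts Lemma \ref{lem:paths} with $(s_1,\dots,s_6)=(4,5,8,9,12,1)$.
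\end{proof}

\begin{remark}
Theorem \ref{thm:each} still gives a single-web formula for each of these two variables. By Theorem \ref{thm:examples}, however, the web in any such formula also pairs nontrivially with another theta function. We have not determined whether, for $r\ge4$, one web basis can serve all cluster variables if no requirement is placed on their products.
\end{remark}

\section{Appendix: Proofs of Lemmas}\label{sec:appendix}

\begin{proof}[Proof of Lemma \ref{lem:reduced}]
Ignore the lollipops. The medial graph of $H(W)$ has a node on each edge, and an arc for each corner at an internal vertex. Trips are the curves that go straight through the nodes. The regions enclosed by the medial graph correspond to the internal vertices and the inner faces of $H(W)$.

Put $\phi_e=2\pi W(e)/r\in(0,2\pi)$. At the node on $e$, assign the angle $\phi_e$ to the two quadrants that lie in faces, and the angle $\pi-\phi_e$ to the two that contain an endpoint of $e$. Negative angles do no harm. The angles around a node sum to $2\pi$. The exterior angles of a vertex region sum to $2\pi$, and by \eqref{eq:kappa} those of a face region sum to $2\pi(1+\kappa_F/r)\ge2\pi$.

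Add these sums over the regions inside a simple closed curve of the medial graph, and apply Euler's formula. We find that the total turning of the curve is at least $2\pi$. The turning at a node is $0$ if the curve goes straight. It is $\pm\phi_e$ if the two arcs bound a vertex quadrant, and $\pm(\pi-\phi_e)$ if they bound a face quadrant.

We now check (G1). A trip that uses an edge twice contains a simple closed curve with one corner, whose total turning is less than $2\pi$. A closed trip that uses no edge twice has total turning $0$. So neither exists.

Suppose that two trips both pass through $e$ and later through $e'$. Choose $e'$ as early as possible along the first trip, so that the two segments form a simple closed curve. Trips turn right at black vertices and left at white ones. Hence the two arcs leaving a node bound a face quadrant, as do the two arcs entering it. Each of the two corners therefore has turning less than $\pi$, which is again a contradiction.
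\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:embed}]
After inserting bivalent vertices, we may assume that $\partial F$ has length $2m\ge4$. We cut $W$ open until its graph is reduced, and then reglue it using only reduced graphs. We call the edge at a boundary vertex a \textit{leg}.

\textit{Cutting.} If there is an inner face other than $F$, then some such face shares an edge $e$ with an outer face. Cut $e$, and extend its halves through the outer face to two new adjacent boundary vertices. The half at the black endpoint needs a bivalent white vertex, so the new legs have multiplicities $W(e)$ and $r-W(e)$. The colorings before the cut correspond to the colorings after it in which these two legs carry complementary sets of colors.

Repeat this until $F$ is the only inner face. Then join each bivalent vertex of $\partial F$ to the boundary by an edge of multiplicity zero, inserting a bivalent white vertex if necessary. This only pads the boundary condition.

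The resulting graph $H_0$ consists of $\partial F$ and trees. It carries a non-elliptic web of some higher rank, as follows. Give the edges of $\partial F$ weight $1/4$. Working outward along the trees, assign positive rational weights with sum $1$ at each internal vertex, and then clear denominators. By Lemma \ref{lem:reduced}, $H_0$ is reduced. Insert two lollipops of each color and take a completion. We now have a reduced top cell graph for some $\Gr(k',n')$ with $2\le k'\le n'-2$. It carries the cut web and has $F$ as a face.

\textit{Regluing.} Given such a top cell graph, insert a lollipop between two adjacent legs, and join it to each of them by a bridge. This adds two faces. For a black lollipop, the new column is an arbitrary combination of its two neighbors, so the dimension grows by two. The case of a white lollipop is dual. By (G1) the new graph is reduced, and we again take a completion.

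We are free to choose the multiplicities $a$ and $a'$ of the two bridges. Suppose that the two old legs carry the color sets $S$ and $S'$. The operation chooses disjoint sets $Q$ and $Q'$ of sizes $a$ and $a'$, and produces three legs that carry
\begin{align*}
&(S\setminus Q,\ Q\sqcup Q',\ S'\setminus Q')&&\text{for a black lollipop, where $Q\subseteq S$ and $Q'\subseteq S'$,}\\
&(S\sqcup Q,\ [r]\setminus(Q\sqcup Q'),\ S'\sqcup Q')&&\text{for a white lollipop.}
\end{align*}
We use three cases. In each of them $Q$ and $Q'$ are uniquely determined.
\begin{enumerate}[(i)]
\item If $|S|+|S'|=r$, take a black lollipop with $(a,a')=(|S|,|S'|)$. This produces $(\emptyset,[r],\emptyset)$ if $S$ and $S'$ are complementary, and no coloring otherwise.
\item If $S'=[r]$, take a black lollipop with $(a,a')=(|S|,r-|S|)$. This produces $(\emptyset,[r],S)$.
\item If $S'=\emptyset$, take a white lollipop with $(a,a')=(r-|S|,|S|)$. This produces $([r],\emptyset,S)$.
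\end{enumerate}
Undo the cuts in reverse order. At each stage, the two legs to be joined are separated only by padding. Cases (ii) and (iii) move one of them across the padding, and case (i) then joins them.

At the end, the boundary condition is a padding of that of $W$, and the colorings correspond bijectively to those of $W$. No step changes the face $F$ or depends on the multiplicities along $\partial F$. So the same correspondence holds for every $W+jp_F$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:paths}]
Suppose that $D$ is the only single dimer with boundary condition $J$. Direct the edges of $D$ from black to white, and all other edges from white to black. Each internal vertex then has only one incoming edge or only one outgoing edge. There is no directed cycle, since switching $D$ along it would give a second dimer with boundary condition $J$.

The symmetric difference of $D$ and a dimer with boundary condition $J_i$ contains disjoint directed paths that match $J\setminus J_i$ with $J_i\setminus J$. We thus obtain directed paths from $s_1$ to $s_4$, from $s_3$ to $s_6$, and from $s_5$ to $s_2$. By planarity, any two of them meet.

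Order the vertices linearly so that all edges increase, with the boundary sources first and the boundary sinks last. Let $v$ be the first vertex such that the portions of the three paths up to and including $v$ have connected union. This union joins $s_1$, $s_3$, and $s_5$, so it separates $s_2$, $s_4$, and $s_6$ from one another. Hence the portions of the paths after $v$ are pairwise disjoint.

By the choice of $v$, one of the paths meets neither of the other two before $v$. It must then meet both of them at $v$. But three paths through $v$ share either the preceding vertex or the following one, a contradiction.
\end{proof}

\end{document}
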